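\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\qK}{\mathrm{q}\mathcal{K}}
\newcommand{\HH}{\mathrm{H}^1}
\newcommand{\ZZ}{\mathrm{Z}^1}
\newcommand{\BB}{\mathrm{B}^1}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}

\begin{document}
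\title{Extension, approximation and vanishing of derivations\\ into the rank completion of the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 1-cohomology of a tracial von Neumann algebra $M$ with coefficients in the $\tau$-rank completion $\qK_M$ of $\K(L^2M)$. Hiatt, Peterson and Popa showed that it is non-zero when $M$ is separable and diffuse. We prove that: $(1)$ if $N\subset M$ are separable, then every derivation $N\to\qK_N$ extends to a derivation $M\to \qK_M$, so no reduced version of this cohomology that is compatible with restriction to subalgebras can vanish for factors with Cartan subalgebras and survive for free group factors; $(2)$ every derivation $M\to\qK_M$ is a pointwise limit of inner derivations in the operator norm; $(3)$ for non-separable II$_1$ factors, the cohomology vanishes for Cartan decompositions, tensor products and ultraproducts, but not for free products. For an uncountable group $\Gamma$, we show that the cohomology of $L\Gamma$ vanishes if and only if the Higson corona of $\Gamma$ is a point, and we construct locally finite $p$-groups for which it does not vanish.
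\end{abstract}
\maketitle

\section{Introduction}

The first results on derivations of a von Neumann algebra $M$ were vanishing theorems. Kadison and Sakai proved in 1966 that all derivations of $M$ into itself are inner (\cite{K66}, \cite{Sa66}). The same conclusion was later reached for derivations into the compact operators (\cite{JP72}, \cite{P87}), into $\B(L^2M)$ (\cite{Ch82}), and into a large class of smooth bimodules (\cite{GP17}).

After Gaboriau's work on $\ell^2$-Betti numbers of equivalence relations \cite{G02}, attention turned to coefficients for which the 1-cohomology of a II$_1$ factor would behave like the $\ell^2$-cohomology of a group. Such a theory should vanish for factors that are amenable, non-prime, or have a Cartan subalgebra, and should be non-zero for the free group factors $L\mathbb F_n$. (The recently announced isomorphism of the free group factors \cite{OAI26} would prevent it from recovering $n$, but not from being non-zero.) The proposals include: $(a)$ the $L^2$-cohomology of Connes and Shlyakhtenko \cite{CS05}, whose continuous version always vanishes in degree one \cite{PV15}; $(b)$ Peterson's densely defined derivations \cite{Pe09}; $(c)$ the cohomology of Hiatt, Peterson and Popa \cite{HPP23}, which is the subject of this paper.

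The coefficients in \cite{HPP23} form the space $\qK_M\subset\B(L^2M)$ of limits of bounded sequences of compact operators in the \emph{$\tau$-rank metric}
\[
\q_M(S,T)=\inf\{\tau(1-p)+\|p(S-T)p\| \mid p\in\PP(M)\}.
\]
This is a strong completion in the sense of \cite{Ma00}. A larger completion underlies proper proximality and biexactness for von Neumann algebras (\cite{DKEP23}, \cite{DP23}). Write $\ZZ(M)$ for the derivations $M\to\qK_M$, $\BB(M)$ for the inner ones, and $\HH(M,\qK_M)=\ZZ(M)/\BB(M)$. After identifying $\qK_M$ with a family of $L^p$-closures of the compacts, the authors of \cite{HPP23} prove that $\HH(M,\qK_M)\neq0$ for every separable diffuse $M$, and that $\BB(M)$ is dense in $\ZZ(M)$ for pointwise $\q_M$-convergence. They then ask for a stronger topology, in which $\BB(M)$ is dense when $M$ is amenable or has a Cartan subalgebra, but not when $M=L\mathbb F_n$. As an alternative, they suggest passing to a quotient of $\qK_M$.

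Our first result strengthens their non-vanishing theorem: all the cohomology of any subalgebra comes from $M$. If $N\subset M$ and $e_N$ is the projection of $L^2M$ onto $L^2N$, then $\rho_N(\delta)(x)=e_N\delta(x)e_N$, $x\in N$, defines a \emph{restriction map} $\rho_N:\ZZ(M)\to\ZZ(N)$ that preserves inner derivations (see \S\ref{sec:res}).

\begin{thrm}\label{A}
If $N\subset M$ are separable tracial von Neumann algebras, then $\rho_N:\ZZ(M)\to\ZZ(N)$ is onto, and hence so is $\HH(M,\qK_M)\to\HH(N,\qK_N)$. If $M$ is diffuse, then $\HH(M,\qK_M)$ has dimension $2^{\aleph_0}$.
\end{thrm}

This answers the above question negatively for all topologies that make restriction continuous. That requirement is met by pointwise and by uniform convergence, and its analogue holds in the $\ell^2$-cohomology of groups. Some such requirement is needed, since otherwise one could choose the discrete or the indiscrete topology separately for each $M$.

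\begin{cor}\label{B}
Suppose the spaces $\ZZ(M)$, for $M$ separable, carry topologies for which all restriction maps are continuous. If $\BB(M)$ is dense for all separable {\rm II}$_1$ factors with a Cartan subalgebra, then it is dense for $M=L\Gamma$, for every countably infinite group $\Gamma$. If it is dense for all separable non-prime {\rm II}$_1$ factors, then it is dense for all separable {\rm II}$_1$ factors.
\end{cor}

The same obstruction applies to quotients of $\qK_M$ that are compatible with restriction (see Corollary~\ref{nogo}). The main step towards Theorem~\ref{A} is to replace the rank metric by the operator norm in the approximation theorem of \cite{HPP23}. The second part of the next result shows that two further strengthenings are impossible.

\begin{thrm}\label{C}
Let $M$ be a tracial von Neumann algebra and $\delta\in\ZZ(M)$.

$1^\circ$ There is a bounded net $K_i\in\qK_M$ with $\lim_i\|\delta(x)-[K_i,x]\|=0$ for all $x\in M$.

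$2^\circ$ Assume $M$ is diffuse and $\delta$ is not inner. Then no sequence has the property in $1^\circ$. Nor is there a bounded sequence $K_n\in\qK_M$ with $\q_M(\delta(x),[K_n,x])\to0$ uniformly on $(M)_1$.
\end{thrm}

We next ask whether separability can be removed from the non-vanishing theorem. It cannot. In fact, for non-separable factors the \emph{unreduced} cohomology makes the distinction that Corollary~\ref{B} forbids in the separable case.

\begin{thrm}\label{D}
Let $M$ be a non-separable {\rm II}$_1$ factor.

$1^\circ$ $\HH(M,\qK_M)=0$ in each of the following cases: $(a)$ $M$ has a diffuse regular subalgebra that is abelian or separable, for instance a Cartan subalgebra; $(b)$ $M$ is a tensor product of two {\rm II}$_1$ factors; $(c)$ $M$ is an ultraproduct of a sequence of finite factors.

$2^\circ$ $\HH(M,\qK_M)\neq0$ if $M$ is a free product of two diffuse algebras, or if $M=L\Gamma$ with $\HH(\Gamma,\ell^2\Gamma)\neq0$.
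\end{thrm}

Thus a II$_1$ factor that is non-prime, or has a Cartan subalgebra, admits non-inner derivations into $\qK_M$ exactly when it is separable. The theorem also gives a cohomological proof of Popa's result that uncountable free groups yield prime factors without Cartan subalgebras \cite{P83}.

For group algebras we obtain a complete criterion. It lets us decide the amenable case, which is absent from Theorem~\ref{D}. A bounded function $f$ on $\Gamma$ is \emph{slowly oscillating} if $f(g\,\cdot)-f\in c_0(\Gamma)$ for all $g\in\Gamma$. The Higson corona of $\Gamma$ is a point if every such function lies in $\mathbb C+c_0(\Gamma)$.

\begin{thrm}\label{E}
$1^\circ$ If $\Gamma$ is an uncountable group and $M=L\Gamma$, then $\HH(M,\qK_M)=0$ if and only if the Higson corona of $\Gamma$ is a point.

$2^\circ$ For every prime $p$ there is an ICC locally finite $p$-group $\Gamma$ of cardinality $\aleph_1$ whose Higson corona is not a point. Thus $M=L\Gamma$ is a non-separable hyperfinite {\rm II}$_1$ factor with $\HH(M,\qK_M)\neq0$.
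\end{thrm}

For countably infinite groups both conditions in $1^\circ$ fail \cite[7.4, 7.5]{HPP23}. Part $2^\circ$ contrasts with Holt's theorem that uncountable locally finite groups have one end \cite{Ho81}. Al-Rasheed \cite{AlR26} recently gave several sufficient conditions for the corona of an uncountable group to be a point, and reduced any locally nilpotent counterexample to a locally finite $p$-group of cardinality $\aleph_1$. Part $2^\circ$ shows that such groups exist.

Two questions are not settled here. We do not exclude that other coefficients, or a distinguished subspace of $\ZZ(M)$, give the desired theory for separable factors. We also have no criterion for vanishing that covers all non-separable factors.

The paper is organized as follows. Section 2 collects the preliminaries. In Section 3 we split $\qK_M$ into a left and a right ideal and deduce Theorem~\ref{C}. Theorem~\ref{A} and Corollary~\ref{B} are proved in Section 4. Section 5 treats non-separable factors and Section 6 treats uncountable groups; together they give Theorems~\ref{D} and~\ref{E}.

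\section{Preliminaries}

Throughout, $(M,\tau)$ is a tracial von Neumann algebra acting on $L^2M$ by left multiplication, and \emph{separable} means that $L^2M$ is separable. Subalgebras are unital von Neumann subalgebras unless stated otherwise, and commutants are taken in $\B(L^2M)$. We write $\N_M(B)$ for the unitary normalizer of $B\subset M$, $\K$ for the compact operators on the Hilbert space at hand, and $\|\cdot\|_e$ for the essential norm.

\subsection{The bimodule $\qK_M$}
By \cite[6.2, 6.4]{HPP23}, $\qK_M$ is a norm closed self-adjoint $M$-bimodule whose closed balls are complete for $\q_M$. An operator $K$ belongs to $\qK_M$ if and only if
\begin{equation}\label{crit}
\text{for every $\eps>0$ there is $p\in\PP(M)$ with $\tau(1-p)<\eps$ and $\|pKp\|_e<\eps$.}
\end{equation}
Necessity is clear. Conversely, suppose $K_1,K_2,\dots$ satisfy \eqref{crit}. Taking meets, we find projections $r_k$ with $\tau(1-r_k)\le2^{-k}$ and $\|r_kK_jr_k\|_e\le2^{-k}$ for $j\le k$. Then $p_n=\bigwedge_{k\ge n}r_k$ satisfies
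\begin{equation}\label{exh}
p_n\nearrow1,\qquad p_nK_jp_n\in\K\quad\text{for all }n,j.
\end{equation}
This proves sufficiency. It also shows that every element of $\qK_M$ has separable range.

\subsection{Derivations}
Every derivation of a C$^*$-algebra with a cyclic vector into the bounded operators is implemented by a bounded operator \cite{Ch82}. So the elements of $\ZZ(M)$ are the maps $\ad T=[T,\,\cdot\,]$, with $T$ in
\[
\SSS_M=\{T\in\B(L^2M)\mid [T,M]\subset\qK_M\},
\]
and $\HH(M,\qK_M)=\SSS_M/(M'+\qK_M)$. By \cite[7.2]{HPP23}, $T\in\SSS_M$ as soon as $[T,M_0]\subset\qK_M$ for some weakly dense $^*$-subalgebra $M_0\subset M$. We say that $\ad T$ is \emph{inner on $B\subset M$} if $T\in B'+\qK_M$. The next lemma is essentially \cite[6.6, 7.8]{HPP23}.

\begin{lemma}\label{mix}
Let $K\in\qK_M$ and let $B\subset M$ be diffuse.

$1^\circ$ If $u_i,v_i\in\U(M)$ are nets and $u_i\to0$ weakly, then $v_i^*Ku_i\to0$ weakly.

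$2^\circ$ If $K\in B'$, then $K=0$.

$3^\circ$ If $\delta\in\ZZ(M)$ vanishes on $B$, then it vanishes on $\N_M(B)''$, which contains $B'\cap M$.
\end{lemma}
\begin{proof}
Let $a,b\in(M)_1$ and let $p\in\PP(M)$ be such that $pKp\in\K$. Then
\[
|\langle Ku_i\hat a,v_i\hat b\rangle|\le\|pKp\,u_i\hat a\|_2+2\|K\|\tau(1-p)^{1/2},
\]
and the first term on the right tends to $0$. This gives $1^\circ$. Now let $w\in B$ be a Haar unitary. In $2^\circ$ we have $K=w^{-n}Kw^n\to0$. In $3^\circ$, take $u\in\N_M(B)$ and apply $\delta$ to $uw^n=(uw^nu^*)u$. This gives $\delta(u)=(uw^nu^*)^*\delta(u)w^n\to0$. We conclude by the weak continuity of $\delta$.
\end{proof}

\subsection{Restriction to subalgebras}\label{sec:res}
For $N\subset M$ we identify $\B(L^2N)$ with $e_N\B(L^2M)e_N$.

\begin{lemma}\label{comp}
We have $e_N\qK_Me_N=\qK_N\subset\qK_M$.
\end{lemma}
\begin{proof}
The inclusion $\qK_N\subset\qK_M$ is clear. Let $p\in\PP(M)$ satisfy $\tau(1-p)\le\eps^3$, and let $r\in N$ be the spectral projection of $E_N(1-p)$ for $[0,\eps^2]$. Then $\tau(1-r)\le\eps$ and $\|(1-p)re_N\|^2=\|rE_N(1-p)r\|\le\eps^2$. Hence
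\begin{equation}\label{cut}
\|re_N(X-pXp)e_Nr\|\le2\eps\|X\|,\qquad X\in\B(L^2M).
\end{equation}
For $X\in\qK_M$ we may choose $p$ with $pXp$ compact, so $e_NXe_N$ satisfies \eqref{crit} over $N$.
\end{proof}

Thus $\rho_N(\ad T)=\ad(e_NTe_N)$ maps $\ZZ(M)$ into $\ZZ(N)$ and $\BB(M)$ into $\BB(N)$. Compression by $e_N$ is norm contractive, and \eqref{cut} shows that it is uniformly continuous for the rank metrics on bounded sets.

\subsection{Slowly oscillating functions}
Let $M=L\Gamma$, with $\Gamma$ infinite and canonical unitaries $u_g$. Limits as $g\to\infty$ are taken along the cofinite filter. For $f\in\ell^\infty\Gamma$, let $T_f$ be the corresponding diagonal operator. For countable groups, the following is \cite[7.4]{HPP23}.

\begin{lemma}\label{diag}
If $f$ is slowly oscillating, then $T_f\in\SSS_M$. If moreover $\ad T_f$ is inner, then $f\in\mathbb C+c_0(\Gamma)$.
\end{lemma}
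\begin{proof}
The operators $u_g^*T_fu_g-T_f=T_{f(g\,\cdot)-f}$ are compact, so $T_f\in\SSS_M$. Suppose $T_f=y+K$ with $y\in M'$ and $K\in\qK_M$. Then $f(g)=\langle y\hat1,\hat1\rangle+\langle u_g^*Ku_g\hat1,\hat1\rangle$, and the last term tends to $0$ by Lemma~\ref{mix}.
\end{proof}

\subsection{Two tools from C$^*$-algebra theory}
A closed ideal $\J$ of a C$^*$-algebra $\mathcal C$ has a \emph{quasicentral} approximate unit, that is, one consisting of positive contractions $a_i$ with $\|[a_i,x]\|\to0$ for all $x\in\mathcal C$ (\cite{Arv77}, \cite{AP77}). We also use the countable degree-1 saturation of the Calkin algebra, due to Farah and Hart, which generalizes Kasparov's technical theorem. Since elements of the Calkin algebra lift without increase of norm, it can be stated as follows.

\begin{thrm}[{\cite[Theorem 1.4]{FH13}}]\label{sat}
Let $\mathcal H$ be a separable Hilbert space and $R\geq0$. For $k\ge1$, let $\Psi_k(X)=c_k+\sum_ja_{kj}Xb_{kj}$ be a finite sum with coefficients in $\B(\mathcal H)$. Suppose that for each $m$ there is an $X$ with $\|X\|\le R$ and $\|\Psi_k(X)\|_e\le1/m$ for all $k\le m$. Then there is an $X$ with $\|X\|\le R$ such that every $\Psi_k(X)$ is compact.
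\end{thrm}

\section{The closure of the space $\BB(M)$}

The space $\qK_M$ is defined by a two-sided condition, so multiplying by operators in $\B(L^2M)$ need not preserve it. We get around this by splitting it into one-sided ideals. Hereditary algebras similar to $\D_M$ below appear in \cite{O10} and \cite{DKEP23}.

\begin{defn}
Let $\LL_M$ be the set of $X\in\B(L^2M)$ such that for every $\eps>0$ there is $p\in\PP(M)$ with $\tau(1-p)<\eps$ and $\|Xp\|_e<\eps$. Put $\D_M=\LL_M\cap\LL_M^*$.
\end{defn}

The set $\LL_M$ is a norm closed left ideal of $\B(L^2M)$ contained in $\qK_M$. It is also a right $M$-module, because $Xu(u^*pu)=Xpu$ for $u\in\U(M)$. So $\D_M$ is a C$^*$-algebra, and it is an ideal in $C^*(M,\D_M)$.

\begin{prop}\label{split}
We have $\qK_M=\LL_M+\LL_M^*$. If $(a_i)$ is an approximate unit of $\D_M$, then $\lim_i\|(1-a_i)K(1-a_i)\|=0$ for every $K\in\qK_M$.
\end{prop}
\begin{proof}
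Let $K\in\qK_M$ and $\eps>0$. Take $p_n$ as in \eqref{exh} and put $r_n=p_n-p_{n-1}$, where $p_0=0$. Each $r_nKr_m$ is compact. So there are finite-rank projections $f_n\le r_n$ such that
\[
\|(r_n-f_n)Kr_m\|\le\eps2^{-n-m},\qquad\|r_mK(r_n-f_n)\|\le\eps2^{-n-m}\qquad(1\le m\le n).
\]
Put $f=\sum_nf_n$. Each $fp_n$ has finite rank, so $f\in\D_M$. Since $1-f=\sum_n(r_n-f_n)$, summing over all blocks gives $\|(1-f)K(1-f)\|\le\eps$. Now write
\[
K=(1-f)Kf+fK+(1-f)K(1-f).
\]
The first term is in $\LL_M$ and the second is in $\LL_M^*$, both with norm at most $\|K\|$. The third is therefore in $\qK_M$, and we may assume its norm is at most $\|K\|/2$. Iterating and summing the geometric series, we get $K\in\LL_M+\LL_M^*$.

Finally, if $X\in\LL_M$, then $X^*X\in\D_M$, so $\|X(1-a_i)\|\to0$. This gives the last assertion.
\end{proof}

The next result gives Theorem~\ref{C}.$1^\circ$, with $K_i=T-T_i$.

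\begin{thrm}\label{norm}
For every $T\in\SSS_M$ there is a net $T_i\in T+\qK_M$ such that $\|T_i\|\le\|T\|$ and $\lim_i\|[T_i,x]\|=0$ for all $x\in M$.
\end{thrm}
\begin{proof}
Let $(a_i)$ be an approximate unit of $\D_M$ that is quasicentral for $M$, and put $T_i=(1-a_i)T(1-a_i)$. Then $T-T_i=a_iT+(1-a_i)Ta_i\in\LL_M^*+\LL_M=\qK_M$. For $x\in M$,
\[
\|[T_i,x]\|\le\|(1-a_i)[T,x](1-a_i)\|+2\|T\|\,\|[a_i,x]\|.
\]
The right side tends to $0$ by Proposition~\ref{split}.
\end{proof}

\begin{cor}\label{cpt}
Let $M$ be separable, $A\subset M$ a norm separable C$^*$-subalgebra and $T\in\SSS_M$. There is $T'\in T+\qK_M$ with $\|T'\|\le\|T\|$ and $[T',A]\subset\K$.
\end{cor}
\begin{proof}
Let $(x_k)$ be norm dense in $A$. By Theorem~\ref{norm} there are $T_m\in T+\qK_M$ with $\|T_m\|\le\|T\|$ and $\|[T_m,x_k]\|\le1/m$ for $k\le m$. By \eqref{exh} there are $p_k\nearrow1$ with $p_k(T_m-T)p_k\in\K$ for all $k,m$. Apply Theorem~\ref{sat} to the maps $X\mapsto[X,x_k]$ and $X\mapsto p_k(X-T)p_k$, $k\ge1$.
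\end{proof}

Here one cannot take $A=M$ unless $\ad T$ is inner, by \cite{JP72} and \cite{P87}. We end the section by proving Theorem~\ref{C}.$2^\circ$. The first case uses the Baire category argument of the Vitali--Hahn--Saks theorem.

\begin{prop}
Let $M$ be diffuse, $\delta\in\ZZ(M)$, and let $(K_n)$ be a sequence in $\qK_M$. Then $\delta$ is inner in each of the following cases:

$1^\circ$ $\|\delta(x)-[K_n,x]\|\to0$ for all $x\in M$;

$2^\circ$ $(K_n)$ is bounded and $\sup_{x\in(M)_1}\q_M(\delta(x),[K_n,x])\to0$.
\end{prop}
\begin{proof}
Fix a diffuse abelian $A\subset M$ and self-adjoint unitaries $s_j\in A$ tending weakly to $0$. Put $D_{kl}=K_k-K_l$. By Lemma~\ref{mix}, for every $D\in\qK_M$,
\begin{equation}\label{wl}
[D,s_j]s_j=D-s_jDs_j\longrightarrow D\quad\text{weakly}.
\end{equation}
In particular, $\|D\|\le2\sup_{p\in\PP(A)}\|[D,p]\|$.

$1^\circ$ Fix $\eps>0$. The complete metric space $(\PP(A),\|\cdot\|_2)$ is covered by the closed sets
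\[
\{p\mid\|[D_{kl},p]\|\le\eps\text{ for all }k,l\ge n\},\qquad n\geq1.
\]
So for some $n$ this set contains a ball $\{p\mid\|p-p_0\|_2^2\le\eta\}$. If $r\in\PP(A)$ and $\tau(r)\le\eta$, then $r=(p_0\vee r)-p_0(1-r)$ is a difference of two elements of this ball. Hence $\|[D_{kl},r]\|\le2\eps$ for $k,l\ge n$.

Choose a partition $1=r_1+\dots+r_m$ in $\PP(A)$ with $\tau(r_i)\le\eta$, and put $D'_{kl}=\sum_ir_iD_{kl}r_i$. Then $D_{kl}-D'_{kl}=\sum_i[D_{kl},r_i]r_i$ tends to $0$ in norm as $k,l\to\infty$. For $p\in\PP(A)$ and $k,l\geq n$, the operator $[D'_{kl},p]=\sum_ir_i[D_{kl},pr_i]r_i$ has norm at most $2\eps$. Therefore $\limsup_{k,l}\|D_{kl}\|\le4\eps$. So $(K_n)$ converges in norm to some $K\in\qK_M$, and $\delta=\ad K$.

$2^\circ$ Let $C=\sup_{k,l}\|D_{kl}\|$, fix $\eps>0$, and let $D=D_{kl}$ with $k,l$ large. There are projections $p_j$ with $\tau(1-p_j)<\eps$ and $\|p_j[D,s_j]p_j\|<\eps$. Replacing $p_j$ by $p_j\wedge s_jp_js_j$, we get $\tau(1-p_j)<2\eps$ and $\|p_j[D,s_j]s_jp_j\|<\eps$. So for unit vectors $\xi,\eta$,
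\[
|\langle[D,s_j]s_j\xi,\eta\rangle|\le\eps+2C\big(\|(1-p_j)\xi\|+\|(1-p_j)\eta\|\big).
\]
Let $a\in M$ be a weak cluster point of $(1-p_j)_j$, and let $r$ be its spectral projection for $[0,\eps^{1/2}]$. Then $\tau(1-r)\le2\eps^{1/2}$, and \eqref{wl} gives $\|rDr\|\le\eps+4C\eps^{1/4}$. Thus $(K_n)$ is $\q_M$-Cauchy, with a limit $K\in\qK_M$. For each unitary $u\in M$ we have $[K_n,u]\to[K,u]$ in $\q_M$, so $\delta=\ad K$.
\end{proof}

\section{Extending derivations from $N$ to $M$}

The commutative model for this section is the extension of slowly oscillating functions from a subspace of a proper metric space \cite{DKU98}. To transport an operator from $L^2N$ to $L^2M$ we use a version of the connections of Connes and Skandalis \cite{CSk84}. Let $\pi$ denote the quotient map onto the Calkin algebra of $L^2M$.

\begin{lemma}\label{conn}
Let $N\subset M$, and let $C\subset M$ be a unital C$^*$-subalgebra with $E_N(C)\subset C$. Let $\J$ be the C$^*$-algebra $\overline{\operatorname{span}}\,Ce_NC$. If $T\in\B(L^2N)$ satisfies $[T,C\cap N]\subset\K$, then
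\[
\theta(xe_Ny)=\pi(xTy),\qquad x,y\in C,
\]
defines a $C$-bimodular linear map on $\J$ with $\|\theta\|\le\|T\|$. Moreover, $\theta(e_Nae_N)=\pi(e_N)\theta(a)\pi(e_N)$ for all $a\in\J$.
\end{lemma}
\begin{proof}
Write $a=\sum_{i=1}^nx_ie_Ny_i^*$ as $XY^*$, where $X,Y:(L^2N)^n\to L^2M$ are the rows $(x_ie_N)_i$ and $(y_ie_N)_i$. Since $X^*X=[E_N(x_i^*x_j)]_{i,j}$, we have $|X|\in M_n(C\cap N)$. So $|X|$ commutes with $T^{(n)}=T\oplus\dots\oplus T$ modulo $\K$. If $X=V|X|$ is the polar decomposition, then
\[
\sum_ix_iTy_i^*=V|X|T^{(n)}Y^*\equiv VT^{(n)}|X|Y^*\pmod{\K}.
\]
The last operator has norm at most $\|T\|\,\||X|Y^*\|=\|T\|\,\|a\|$. Hence $\theta$ is well defined and $\|\theta\|\le\|T\|$. Bimodularity is clear. The last assertion follows from $e_Nxe_Nye_N=E_N(x)e_NE_N(y)$ and $e_NxTye_N=E_N(x)TE_N(y)$.
\end{proof}

\begin{thrm}\label{ext}
Let $N\subset M$ be separable and $T\in\SSS_N$. There is $\tilde T\in\SSS_M$ with $\|\tilde T\|\le\|T\|$ and $e_N\tilde Te_N-T\in\qK_N$.
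\end{thrm}
\begin{proof}
Choose a norm separable, weakly dense, unital C$^*$-subalgebra $C\subset M$ with $E_N(C)\subset C$. One gets it from a countable generating set by alternately applying $E_N$ and taking generated C$^*$-algebras. By Corollary~\ref{cpt} we may assume that $[T,C\cap N]\subset\K$.

Let $\J$ and $\theta$ be as in Lemma~\ref{conn}. Since $\J$ is an ideal in $C^*(C,\J)$, it has an approximate unit $(a_i)$ that is quasicentral for $C$. Lift $\theta(a_i)$ to an operator $X_i$ with $\|X_i\|\le\|T\|$. For $x\in C$ we have
\[
\|[X_i,x]\|_e\le\|T\|\,\|[a_i,x]\|\to0,\qquad
\|e_NX_ie_N-T\|_e\le\|T\|\,\|e_Na_ie_N-e_N\|\to0.
\]
By Theorem~\ref{sat} there is $\tilde T$ with $\|\tilde T\|\le\|T\|$ such that $e_N\tilde Te_N-T$ is compact and $[\tilde T,x]$ is compact for $x$ in a dense sequence of $C$. Then $[\tilde T,C]\subset\K$, so $\tilde T\in\SSS_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
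Let $T\in\SSS_N$ and take $\tilde T$ as above. By Lemma~\ref{comp}, $S=\tilde T+(T-e_N\tilde Te_N)$ belongs to $\SSS_M$. Since $e_NSe_N=T$, we have $\rho_N(\ad S)=\ad T$.

If $M$ is diffuse, it contains a copy of $N=L\mathbb Z$. The functions $f_t(n)=e^{it\log(1+|n|)}$, $t>0$, are slowly oscillating. Suppose a finite combination $\sum_kc_kf_{t_k}$, with distinct $t_k$, converges at infinity. The gaps of the sequence $\log(1+n)$ tend to $0$, so the almost periodic function $\sum_kc_ke^{it_ks}$ converges as $s\to\infty$. This forces all $c_k$ to be $0$. By Lemma~\ref{diag}, $\HH(N,\qK_N)$ has dimension at least $2^{\aleph_0}$, and hence so does $\HH(M,\qK_M)$. The reverse inequality holds because $\B(L^2M)$ has cardinality $2^{\aleph_0}$.
\end{proof}

\begin{cor}\label{nogo}
For each separable $M$ let $W_M\subset\ZZ(M)$ be a subset, and assume that $\rho_N(W_M)\subset W_N$ whenever $N\subset M$. If $W_M=\ZZ(M)$, then $W_N=\ZZ(N)$ for all $N\subset M$.
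\end{cor}
\begin{proof}
We have $\ZZ(N)=\rho_N(\ZZ(M))=\rho_N(W_M)\subset W_N$.
\end{proof}

To obtain Corollary~\ref{B}, take $W_M=\overline{\BB(M)}$. Then use the inclusion of $L\Gamma$ in the Bernoulli crossed product $L^\infty([0,1]^\Gamma)\rtimes\Gamma$, which has a Cartan subalgebra, and the inclusion $N\subset N\overline\otimes N$.

Corollary~\ref{nogo} also applies to changes of coefficients. Suppose we are given $M$-bimodule maps $\pi_M:\qK_M\to\B_M$, for instance quotient maps. Suppose also that for $N\subset M$ there are $N$-bimodule maps $\B_M\to\B_N$ taking $\pi_M(K)$ to $\pi_N(e_NKe_N)$. Then we may take for $W_M$ the set of $\delta$ such that $\pi_M\circ\delta$ is inner. So if $\HH(M,\B_M)=0$ for all separable factors with a Cartan subalgebra, then every derivation of $N=L\mathbb F_n$ into $\qK_N$ becomes inner in $\B_N$.

\section{The space $\HH(M,\qK_M)$ for non-separable $M$}

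The starting point is that an operator in $\SSS_M$ commutes exactly with a suitable separable subalgebra $P$, away from $L^2P$. Arguments of this kind go back to the study of ends of uncountable groups (\cite{SS63}, \cite{Ho81}), and for II$_1$ factors to \cite{P83}.

\begin{defn}
A separable subalgebra $P\subset M$ \emph{reduces} $T\in\SSS_M$ if $[T,e_P]=0$ and $T(1-e_P)\in P'$. A tracial von Neumann algebra is \emph{purely non-separable} if it has no non-zero separable direct summand.
\end{defn}

\begin{lemma}\label{red}
$1^\circ$ Given $T\in\SSS_M$, every separable subalgebra of $M$ is contained in one that reduces $T$.

$2^\circ$ If $Q\subset M$ is purely non-separable and $0\neq e\in\PP(M)$, then $Qe$ is not $\|\cdot\|_2$-separable.
\end{lemma}
\begin{proof}
$1^\circ$ Let $P_0$ be the given subalgebra. If $P_n$ is separable, then the ranges of the operators $[T,x]$, $x\in P_n$, span a separable subspace. Indeed, each range is separable, and by weak continuity countably many $x$ suffice. So there is a separable $P_{n+1}\supset P_n$ such that $L^2P_{n+1}$ contains these ranges, as well as $TL^2P_n$ and $T^*L^2P_n$. Put $P=(\bigcup_nP_n)''$. Then $e_P$ commutes with $T$, and $[T(1-e_P),x]=(1-e_P)[T,x]=0$ for $x\in P$.

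$2^\circ$ Choose $c>0$ and $0\ne f\in\PP(Q)$ with $E_Q(e)\ge cf$. Then $\|xe\|_2^2\ge c\|xf\|_2^2$ for $x\in Q$. If $Qe$ were separable, then so would be $Qf$, and hence also the weak closure of the span of $QfQ=(Qf)(Qf)^*$. This closure is a non-zero direct summand of $Q$.
\end{proof}

\begin{prop}\label{key}
Let $B\subset M$ be separable, and assume that $\N_M(B)''$ contains a purely non-separable subalgebra $Q$. Then every derivation $M\to\qK_M$ is inner on $B$.
\end{prop}
\begin{proof}
Let $T\in\SSS_M$, choose $P\supset B$ reducing $T$, and put $S=T(1-e_P)$. Let $\V$ be the set of $v\in M$ with $E_P(v)=0$ for which there is an automorphism $\sigma$ of $B$ with $vb=\sigma(b)v$, $b\in B$. Then $\V\,(B'\cap P)\subset\V$, and $E_P(v^*v)\in B'\cap P$ for $v\in\V$.

Choose a maximal family $v_1,v_2,\ldots\in\V$ such that the $e_i=E_P(v_i^*v_i)$ are non-zero, mutually orthogonal projections. We claim that $e=1-\sum_ie_i$ is $0$. Suppose first that $ve\ne0$ for some $v\in\V$. Then $h=eE_P(v^*v)e\neq0$. Take $\phi(t)=t^{-1/2}1_{[c,\infty)}(t)$ with $c>0$ small. The element $v'=ve\phi(h)$ lies in $\V$, and $E_P(v'^*v')$ is a non-zero projection under $e$. This contradicts maximality, so $\V e=0$. Now for $u\in\N_M(B)$ we have $u-E_P(u)\in\V$, so $ue=E_P(u)e\in P$. Hence $Qe\subset P$, and $e=0$ by Lemma~\ref{red}.

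The operator $V_i=v_ie_P$ satisfies $V_i^*V_i=e_ie_P$ and $e_PV_i=0$. Therefore
\[
T_i:=V_i^*TV_i=V_i^*SV_i
\]
satisfies $T_i=e_iT_ie_i$ and $\|T_i\|\le\|T\|$. It commutes with $B$, because $S$ does and $V_ib=\sigma_i(b)V_i$, where $\sigma_i$ is the automorphism attached to $v_i$. So $T'=S+\sum_iT_i$ is a bounded operator in $B'$. Using $[T,e_P]=0$ and Lemma~\ref{comp}, we get
\[
e_i(T'-T)=T_i-e_iTe_P=e_Pv_i^*[T,v_i]e_P\in\qK_M.
\]
Thus $z_n(T'-T)z_n\in\qK_M$ for the projections $z_n=\sum_{i\le n}e_i$, which increase to $1$. By \eqref{crit}, $T'-T\in\qK_M$.
\end{proof}

\begin{cor}\label{ab}
If $A\subset M$ is abelian and purely non-separable, then every derivation $M\to\qK_M$ is inner on $A$.
\end{cor}
\begin{proof}
The algebra $A$ is diffuse, so it contains a separable diffuse subalgebra $B$. By Proposition~\ref{key} we can subtract an inner derivation so as to vanish on $B$. The result vanishes on $A\subset B'\cap M$, by Lemma~\ref{mix}.
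\end{proof}

For ultraproducts we need an elementary orthogonality statement, in the spirit of the much stronger independence theorems in \cite{P14}.

\begin{lemma}\label{orth}
Let $\omega$ be a free ultrafilter on $\mathbb N$, and let $M_n$ be finite factors such that $M=\prod_\omega M_n$ is of type {\rm II}$_1$. Let $A=\prod_\omega A_n$, where $A_n\subset M_n$ is maximal abelian. For every $u\in\U(M)$ and every separable $P\subset M$, there is $a\in\U(A)$ with $E_P((au)^k)=0$ for all $k\neq0$. Moreover, $A$ is purely non-separable.
\end{lemma}
\begin{proof}
Write $u=(u_n)_n$ with $u_n$ unitary. Let $y_j=(y_{j,n})_n$ be a $\|\cdot\|_2$-dense sequence in $(P)_1$, with $\|y_{j,n}\|\le1$. Choose finite partitions of $1$ by projections $e_{n,i}\in A_n$ such that $\eps_n=\max_i\tau(e_{n,i})$ tends to $0$ along $\omega$.

Put $a_n=\sum_iz_ie_{n,i}$, with the $z_i$ independent and uniformly distributed on the unit circle. For $k\ge1$, the variable $F_{j,k}=\tau(y_{j,n}(a_nu_n)^k)$ is homogeneous of degree $k$ in $(z_i)_i$, so it has mean $0$. Changing one $z_i$ moves $a_n$ by at most $2\tau(e_{n,i})$ in $\|\cdot\|_1$, and so moves $F_{j,k}$ by at most $2k\tau(e_{n,i})$. Orthogonality of martingale differences gives
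\[
\mathbb E|F_{j,k}|^2\le\sum_i4k^2\tau(e_{n,i})^2\le4k^2\eps_n.
\]
We may therefore fix $a_n$ so that $\sum_{j,k\ge1}2^{-j-k}k^{-2}|F_{j,k}|^2\le4\eps_n$. Then $a=(a_n)_n$ satisfies $E_P((au)^k)=0$ for $k\ge1$. Taking adjoints gives the case $k\le-1$.

Finally, suppose that $z\in\PP(A)$ and $Az$ is separable. Apply the above to $u=1$ and $P=Az+\mathbb C(1-z)$. Then $az=E_P(az)=E_P(a)z=0$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}.$1^\circ$]
Let $\delta=\ad T\in\ZZ(M)$. We subtract inner derivations from $\delta$ freely.

$(a)$ Let $B\subset M$ be diffuse and regular. If $B$ is separable, then $\delta$ is inner on $B$ by Proposition~\ref{key} with $Q=M$. If $B$ is abelian, let $Bz$ be its largest separable summand, which exists because $B$ is countably decomposable. The projection $z$ commutes with $\N_M(B)$, so $z\in\{0,1\}$. Thus either $B$ is separable or Corollary~\ref{ab} applies. In all cases we may assume that $\delta$ vanishes on $B$. Then $\delta=0$ by Lemma~\ref{mix}.

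$(b)$ Write $M=M_1\overline\otimes M_2$ with $M_2$ non-separable, and take a separable diffuse $B\subset M_1$. By Proposition~\ref{key} with $Q=M_2$, we may assume that $\delta$ vanishes on $B$. By Lemma~\ref{mix} it then vanishes on $M_2$, and hence on $M_1$.

$(c)$ By Lemma~\ref{orth} and Corollary~\ref{ab}, $\delta$ is inner on every ultraproduct of maximal abelian subalgebras. Fix one such algebra $A$ and assume $T\in A'$. Let $u\in\U(M)$ and put $K=u^*Tu-T\in\qK_M$. We show that $K=0$.

Choose a separable $P$ with $K=e_PKe_P$, and take $a$ as in Lemma~\ref{orth}. The unitary $v=au$ satisfies $v^*Tv-T=K$, so
\[
v^{-n}Tv^n-v^nTv^{-n}=\sum_{k=-n}^{n-1}v^{-k}Kv^k.
\]
Since $e_Pv^ke_P=0$ for $k\ne0$, compressing by $e_P$ gives
\begin{equation}\label{tel}
K=e_P(v^{-n}Tv^n-v^nTv^{-n})e_P,\qquad n\geq1.
\end{equation}
Now $v$ lifts to a sequence of unitaries, so it too lies in an ultraproduct of maximal abelian subalgebras. Hence $T=T'+K'$, where $T'$ commutes with $v$ and $K'\in\qK_M$. We may replace $T$ by $K'$ in \eqref{tel}. As $v$ is a Haar unitary, the right side then tends weakly to $0$ by Lemma~\ref{mix}. So $K=0$.
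\end{proof}

Free products are handled by the usual projection onto a set of reduced words. No assumption on separability is needed.

\begin{prop}\label{free}
If $M=M_1*M_2$, with $M_1\ne\mathbb C$ and $M_2$ diffuse, then $\HH(M,\qK_M)\neq0$.
\end{prop}
\begin{proof}
Let $T$ be the projection onto the closed span of the reduced words whose rightmost letter lies in $M_1\ominus\mathbb C$. Then $T$ commutes with $M_2$, and $T+e_{\mathbb C}$ commutes with $M_1$. So $[T,x]$ has finite rank for $x$ in the algebraic free product, and $T\in\SSS_M$. Suppose $\ad T=\ad K$ with $K\in\qK_M$. Then $K\in M_2'$, so $K=0$ by Lemma~\ref{mix}. But $[T,x]=-[e_{\mathbb C},x]\ne0$ for $x\in M_1\setminus\mathbb C$.
\end{proof}

\section{The algebras $L\Gamma$ of uncountable groups}

We first show that vanishing for $L\Gamma$ can be read off from $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{E}.$1^\circ$]
If $\HH(M,\qK_M)=0$, then the corona is a point by Lemma~\ref{diag}. Conversely, assume that every slowly oscillating function converges at infinity, and let $T\in\SSS_M$.

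For $\xi,\eta\in L^2M$, put $f_{\xi,\eta}(g)=\langle u_g^*Tu_g\xi,\eta\rangle$. Lemma~\ref{mix}, applied to $u_h^*Tu_h-T\in\qK_M$ for $h\in\Gamma$, shows that $f_{\xi,\eta}$ is slowly oscillating. So $u_g^*Tu_g$ has a weak limit $y$ as $g\to\infty$. Replacing $g$ by $gh$ shows that $y\in M'$. After subtracting $y$ from $T$, each $f_{\xi,\eta}$ lies in $c_0(\Gamma)$ and so has countable support.

Let $P$ reduce $T$. Since $L^2P$ is separable and $\Gamma$ is uncountable, there is $g\in\Gamma$ with $e_Pu_g^*Tu_ge_P=0$. By Lemma~\ref{comp},
\[
Te_P=e_P(T-u_g^*Tu_g)e_P\in\qK_M.
\]
Fix such a $P$ that is diffuse. For any $P_1\supset P$ reducing $T$, the operator
\[
Te_{P_1}-Te_P=T(1-e_P)-T(1-e_{P_1})
\]
lies in $\qK_M\cap P'$, so it is $0$ by Lemma~\ref{mix}. Every vector belongs to $L^2P_1$ for some such $P_1$. Hence $T=Te_P\in\qK_M$.
\end{proof}

Together with Proposition~\ref{free}, the next result proves Theorem~\ref{D}.$2^\circ$.

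\begin{cor}
If $\Gamma$ is uncountable, $\HH(\Gamma,\ell^2\Gamma)\ne0$ and $M=L\Gamma$, then $\HH(M,\qK_M)\neq0$.
\end{cor}
\begin{proof}
Assume $\HH(M,\qK_M)=0$, and let $c:\Gamma\to\ell^2\Gamma$ be a cocycle. We may take it to be real. The function $f(x)=c(x^{-1})(1)$ satisfies $c(g)=f(g^{-1}\cdot)-f$. So $\arctan f$ is slowly oscillating, and $f$ has a limit in $[-\infty,\infty]$. This limit is finite, since otherwise $\Gamma$ would be a countable union of finite sets. Subtracting it, we may assume that $f$ has countable support $\Sigma$. Choose $g$ with $g\Sigma\cap\Sigma=\emptyset$. Then $2\|f\|_2^2=\|c(g)\|_2^2<\infty$, so $c$ is a coboundary.
\end{proof}

It remains to construct the group in Theorem~\ref{E}.$2^\circ$. We build it from finite groups that look like amalgamated free products up to a large scale, as in the amenable lacunary hyperbolic groups of \cite{OOS09}. Fix a prime $p$. For a subgroup $F$ of a group, we say that a function is \emph{$F$-invariant} on a set if it is constant on each coset $Fx$ contained in that set.

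\begin{lemma}\label{fin}
Let $F\subset G$ and $F\subset F'$ be finite $p$-groups, with $F$ a retract of $G$, and let $L\ge1$ be an integer. There is a finite $p$-group $G'$ that contains $G$ and $F'$, retracts onto $F'$, satisfies $G\cap F'=F$, and has the following property. Every $\psi:GF'\to[0,1]$ that is $F$-invariant on $GF'\setminus F'$ extends to a function $h:G'\to[0,1]$ such that:

$1^\circ$ $h$ is $F'$-invariant on $G'\setminus F'$;

$2^\circ$ $|h(gx)-h(x)|\le1/L$ for all $g\in G$ and $x\in G'\setminus GF'$.
\end{lemma}
\begin{proof}
Write $G=G_*\rtimes F$. Then $H=G*_FF'$ equals $H_*\rtimes F'$, where $H_*$ is the free product of $[F':F]$ conjugates of $G_*$. A free product of finite $p$-groups is residually a finite $p$-group \cite{Gr57}. So $H_*$ has a normal subgroup of $p$-power index that contains no non-trivial product of at most $4L+5$ elements of $G\cup F'$. Let $H_0$ be the intersection of its $F'$-conjugates, and put $G'=H/H_0$. This is a finite $p$-group. It retracts onto $F'$ and contains $G$ and $F'$, with intersection $F$.

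Consider the connected bipartite graph whose vertices are the cosets $Gx$ and $F'x$, for $x\in G'$, and whose edges are the cosets $Fx$, with $Fx$ joining $Gx$ to $F'x$. A cycle of length $\ell$ gives a reduced word of length $\ell$ in $H$ whose image in $G'$ lies in $F$. So there is no cycle of length at most $4L+4$. Hence every vertex at distance at most $2L+2$ from $o=F'$ is joined to $o$ by a unique geodesic.

Put $h=\psi$ on $F'$. For $x\notin F'$, let $2k\ge2$ be the distance from $o$ to $F'x$. If $k>L$, put $h(x)=0$. If $k\le L$, the second edge of the geodesic from $o$ to $F'x$ has the form $Fz$ with $z\in GF'\setminus F'$, and we put
\[
h(x)=\Big(1-\frac{k-1}{L}\Big)\psi(z).
\]
This is well defined, by the invariance of $\psi$, and it satisfies $1^\circ$. If $x\in GF'\setminus F'$, then $k=1$ and $Fz=Fx$. So $h$ extends $\psi$.

Now let $x\notin GF'$ and $g\in G$. The vertex $Gx$ is at distance $2j+1$ from $o$, for some $j\ge1$. Its neighbours $F'x$ and $F'gx$ have $k\in\{j,j+1\}$. If $j>L$, then $h(x)=h(gx)=0$. If $j\le L$, then by uniqueness the geodesics from $o$ to these neighbours share their first two edges with the geodesic from $o$ to $Gx$. This gives $2^\circ$.
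\end{proof}

\begin{lemma}\label{step}
Let $\Lambda$ be a countably infinite, locally finite $p$-group, and let $f:\Lambda\to[0,1]$ be slowly oscillating. There is a countable locally finite $p$-group $\tilde\Lambda\supsetneq\Lambda$ and a slowly oscillating extension $\tilde f:\tilde\Lambda\to[0,1]$ of $f$ that is $\Lambda$-invariant on $\tilde\Lambda\setminus\Lambda$.
\end{lemma}
\begin{proof}
Write $\Lambda$ as an increasing union of finite subgroups $F_n$, with $F_0=\{1\}$, chosen inductively so that
\begin{equation}\label{osc}
|f(gx)-f(x)|\le1/n\qquad(n\geq1,\ g\in F_{n-1},\ x\in\Lambda\setminus F_n).
\end{equation}
Put $G_0=\mathbb Z/p\mathbb Z$. Let $G_n$ be the group given by Lemma~\ref{fin} for $(F,G,F')=(F_{n-1},G_{n-1},F_n)$ and $L=n$. Then $\tilde\Lambda=\bigcup_nG_n$ contains $\Lambda$, and $G_n\cap\Lambda=F_n$ for all $n$. In particular, $\tilde\Lambda\neq\Lambda$. Call a function $G_n\to[0,1]$ \emph{admissible} if it is $F_n$-invariant on $G_n\setminus F_n$.

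We claim that for $n\ge1$ and $y\in\Lambda\setminus F_n$, the function $t\mapsto f(ty)$ on $F_n$ has an admissible extension $\psi_y$ to $G_n$ with
\begin{equation}\label{small}
|\psi_y(gx)-\psi_y(x)|\le1/n\qquad(g\in G_{n-1},\ x\in G_n).
\end{equation}
Indeed, $G_{n-1}F_n$ is the disjoint union of the cosets $G_{n-1}t$, where $t$ runs over representatives of the cosets $F_{n-1}t\subset F_n$. We have $G_{n-1}t\cap F_n=F_{n-1}t$. Give $\psi_y$ the constant value $f(ty)$ on $G_{n-1}t\setminus F_{n-1}t$. By \eqref{osc}, inequality \eqref{small} holds for $x\in G_{n-1}F_n$. Extending to $G_n$ by Lemma~\ref{fin} proves the claim.

We now construct admissible functions $f_n$ on $G_n$, $n\geq1$, each extending $f|_{F_n}$ and the previous one. Let $f_1$ be $f$ on $F_1$ and $0$ elsewhere. Suppose $f_n$ is given. Write $G_nF_{n+1}=G_n\sqcup\bigsqcup_yG_ny$, where $y$ runs over representatives of the cosets $F_ny\subset F_{n+1}\setminus F_n$. Define $\psi=f_n$ on $G_n$, and $\psi(xy)=\psi_y(x)$ for $x\in G_n$. This function agrees with $f$ on $F_{n+1}$ and is $F_n$-invariant off $F_{n+1}$. Let $f_{n+1}$ be its extension to $G_{n+1}$ given by Lemma~\ref{fin}. By \eqref{small} and Lemma~\ref{fin}.$2^\circ$,
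\[
|f_{n+1}(gx)-f_{n+1}(x)|\le1/n\qquad(g\in G_{n-1},\ x\in G_{n+1}\setminus G_n).
\]
So the union $\tilde f$ of the $f_n$ is slowly oscillating. It is $\Lambda$-invariant off $\Lambda$ because every $f_n$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}.$2^\circ$]
Let $\Lambda_0$ be the restricted wreath product of $\mathbb Z/p\mathbb Z$ by $\bigoplus_{\mathbb N}\mathbb Z/p\mathbb Z$. It is a countable ICC locally finite $p$-group. Write it as an increasing union of finite subgroups $E_n$ with $[E_{n+1}:E_n]\to\infty$. Let $f_0(x)\in\{0,1\}$ be the parity of the least $n$ with $x\in E_n$. Then $f_0$ is slowly oscillating. A subgroup of finite index in $\Lambda_0$ meets $E_{n+1}\setminus E_n$ for all large $n$, so $f_0$ has no limit at infinity along any such subgroup.

Define $(\Lambda_\alpha,f_\alpha)$ for $\alpha\le\omega_1$, using Lemma~\ref{step} at successor ordinals and taking unions at limit ordinals. For $\alpha<\beta$, the function $f_\beta$ is $\Lambda_\alpha$-invariant on $\Lambda_\beta\setminus\Lambda_\alpha$, since this set is the union of the sets $\Lambda_{\gamma+1}\setminus\Lambda_\gamma$ with $\alpha\le\gamma<\beta$. So for $g\in\Lambda_\alpha$, the function $f_\beta(g\,\cdot)-f_\beta$ is supported on $\Lambda_\alpha$, where it tends to $0$. Hence $f_\beta$ is slowly oscillating also at limit ordinals, and the construction goes through.

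The group $\Gamma=\Lambda_{\omega_1}$ is a locally finite $p$-group of cardinality $\aleph_1$. The function $f=f_{\omega_1}$ is slowly oscillating, and it has no limit at infinity because it extends $f_0$. So the corona of $\Gamma$ is not a point, and $\ad T_f$ is a non-inner derivation by Lemma~\ref{diag}.

Finally, suppose that $g\ne1$ has a finite conjugacy class in $\Gamma$. Then $g\notin\Lambda_0$, and $g$ commutes with a subgroup $\Lambda'$ of finite index in $\Lambda_0$. For $x\in\Lambda'$ we have $f(gx)=f(xg)=f(g)$. Since $f(gx)-f(x)\to0$, the function $f_0$ converges along $\Lambda'$, a contradiction. So $\Gamma$ is ICC.
\end{proof}

By Theorem~\ref{D}, the hyperfinite factor $L\Gamma$ just constructed is prime and has no Cartan subalgebra.

\end{document}
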